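\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\sro}{\sqrt{\rho}}
\newcommand{\br}{\overline{\rho}}
\newcommand{\Om}{\Omega}
\newcommand{\EB}{E_{BD}}

\title[Energy equality for the quantum Navier-Stokes equation]
{Energy equality for weak solutions to the quantum Navier-Stokes equation and the strong semi-classical limit}
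\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quantum Navier-Stokes equation on the torus in dimension $d=2,3$, with large data and vacuum. We prove that, for a positive Planck constant, every weak solution is renormalized in the velocity. For any Planck constant, zero included, we compute the measure left undetermined in the renormalized formulation of Lacroix-Violet and Vasseur. If $d=2$, or if the adiabatic exponent is at most $3$, it follows that all these solutions satisfy the energy equality, with no additional assumption on the density or the velocity. The semi-classical limit then holds strongly in the energy space, uniformly on bounded time intervals. The main tool is a chain rule obtained by density-weighted mollification.
\end{abstract}

\maketitle

\section{Introduction}

The quantum Navier-Stokes equation models a viscous barotropic fluid subject to the Bohm potential. It was derived from a Wigner equation in \cite{BM}. When the Planck constant vanishes, it reduces to the compressible Navier-Stokes equation with viscosity proportional to the density, which includes the viscous shallow water system.

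We work on $\Om=(\R/\mathbb Z)^d$, $d=2$ or $3$, with $\gamma>1$, $\nu>0$ and $\kappa\ge0$. The system is
\begin{equation}\label{sys}
\begin{split}
&\partial_t\rho+\Dv(\rho u)=0,\\
&\partial_t(\rho u)+\Dv(\rho u\otimes u)=\Dv(\sro\,\Sigma)+F,
\end{split}
\end{equation}
where
$$
\Sigma=2\nu\T^s+\kappa\HH+\sqrt\kappa\,\M,\qquad F=\sro f-\nabla\rho^\gamma .
$$
Here $f$ and $\M$ are given sources, $\T^s$ and $\T^a$ denote the symmetric and antisymmetric parts of $\T$, and
\begin{equation}\label{tensors}
\sro\,\T=\nabla(\rho u)-u\otimes\nabla\rho,\qquad
\HH=2\nabla^2\sro-8\nabla\rho^{1/4}\otimes\nabla\rho^{1/4}.
\end{equation}
The tensor $\HH$ is used only when $\kappa>0$. We set $w=\nabla\rho/\rho$, and we define $u$, $w$ and $\T$ to be zero on the vacuum $\{\rho=0\}$. For a smooth positive density, $\T=\sro\nabla u$, $\HH=\sro\nabla w$, and $\Dv(\sro\,\HH)=2\rho\nabla(\Delta\sro/\sro)$. The data satisfy, for every $T>0$,
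\begin{equation}\label{data}
\begin{gathered}
\sqrt{\rho_0}\in H^1(\Om),\qquad \rho_0\in L^\gamma(\Om),\qquad \sqrt{\rho_0}\,u_0\in L^2(\Om),\\
f\in L^1(0,T;L^2(\Om)),\qquad \M\in L^2(0,T;L^2(\Om)).
\end{gathered}
\end{equation}

The energy and the Bresch-Desjardins (BD) entropy \cite{BD} are
\begin{align*}
E&=\int_\Om\Big(\rho\frac{|u|^2}2+\frac{\rho^\gamma}{\gamma-1}+2\kappa|\nabla\sro|^2\Big)dx,\\
\EB&=\int_\Om\Big(\rho\frac{|u+2\nu w|^2}2+\frac{\rho^\gamma}{\gamma-1}+2\kappa|\nabla\sro|^2\Big)dx.
\end{align*}
Smooth solutions without vacuum satisfy
\begin{equation}\label{energy}
E(t)+2\nu\int_0^t\!\!\int_\Om|\T^s|^2=E(0)+\int_0^t\!\!\int_\Om\big(\sro u\cdot f-\sqrt\kappa\,\M:\T\big),
\end{equation}
\begin{equation}\label{bd}
\begin{split}
\EB(t)&+2\nu\int_0^t\!\!\int_\Om\Big(|\T^a|^2+\kappa|\HH|^2+\frac4\gamma|\nabla\rho^{\gamma/2}|^2\Big)\\
&=\EB(0)+\int_0^t\!\!\int_\Om\big(\sro(u+2\nu w)\cdot f-\sqrt\kappa\,\M:(\T+2\nu\HH)\big).
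\end{split}
\end{equation}

A weak solution is a distributional solution in the spaces suggested by these two identities. No energy inequality is required of it. Following Lacroix-Violet and Vasseur \cite{LV}, it is called renormalized if, for bounded test nonlinearities $\vfi$,
\begin{equation}\label{renorm}
\partial_t(\rho\vfi(u))+\Dv(\rho\vfi(u)u)=\Dv(\sro\,\vfi'(u)\Sigma)+\vfi'(u)\cdot F+R_\vfi,
\end{equation}
where $R_\vfi$ is some measure of mass at most $C\|\vfi''\|_{L^\infty}$. See Definitions \ref{defweak} and \ref{defren}.

Theorem 1.1 of \cite{LV} gives a global renormalized solution for all $\kappa\geq0$ and all data \eqref{data} whose sources have finite norms on $(0,\infty)$. It also shows that this class is stable, in particular as $\kappa\to0$. In that limit $\rho$ and the truncations $\sro\vfi(u)$ converge strongly, while $\T$ converges weakly. The theorem does not identify $R_\vfi$, and it does not exclude a loss of energy, either along a solution or in the limit.

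Our main result settles these points. We write
$$
Z=(\rho,\ \sro u,\ \sqrt\kappa\,\nabla\sro),\qquad X=L^\gamma(\Om)\times L^2(\Om)\times L^2(\Om),
$$
and $Q_T=(0,T)\times\Om$.

\begin{theo}\label{main}
Let $d\in\{2,3\}$, $\gamma>1$, $\nu>0$, $\kappa\geq0$, and assume \eqref{data}.
\begin{enumerate}
\item If $\kappa>0$, every weak solution is renormalized. For every $\kappa\geq0$ and every renormalized solution, $R_\vfi$ is the integrable function
\begin{equation}\label{Rphi}
R_\vfi=-\sum_{i,j,l}\partial_{il}\vfi(u)\,\Sigma_{ij}\T_{lj}.
\end{equation}
\item Assume $d=2$ or $\gamma\le3$. Every renormalized solution satisfies $Z\in C([0,\infty);X)$ and the energy equality \eqref{energy} for all $t\geq0$. If $\kappa>0$, it also satisfies the BD equality \eqref{bd} for all $t\geq0$.
\item Assume $d=2$ or $\gamma\le3$. Let $\nu_n\to\nu$ and $0\le\kappa_n\to\kappa$, and let $(f_n,\M_n)\to(f,\M)$ in the spaces \eqref{data}. Let $(\rho_n,u_n)$ be corresponding renormalized solutions, with $\sqrt{\rho_n(0)}$ bounded in $H^1$ and
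$$Z_n(0)\to(\rho_0,\sqrt{\rho_0}u_0,\sqrt\kappa\nabla\sqrt{\rho_0})\quad\text{in }X.$$
Along the indices with $\kappa_n=0$, if any, assume that the bounds \eqref{ap1} below are uniform. Then, for a subsequence, $(\rho_n,\rho_nu_n)$ converges in distributions to $(\rho,\rho u)$, a renormalized solution with the limiting data. If $f$ and $\kappa\M$ vanish almost everywhere on $\{\rho=0\}$, then for every $T>0$
$$
Z_n\to Z\ \text{ in }C([0,T];X),\qquad \T_n^s\to\T^s\ \text{ in }L^2(Q_T).
$$
If in addition $\kappa>0$, then $\T_n$, $\HH_n$ and $\nabla\rho_n^{\gamma/2}$ converge strongly in $L^2(Q_T)$ to $\T$, $\HH$ and $\nabla\rho^{\gamma/2}$.
\end{enumerate}
\end{theo}

Part (2) applies in particular to the solutions constructed in \cite{LV}. Hence global solutions with energy equality exist for large data with vacuum, also for the Navier-Stokes equation $\kappa=0$. Taking $\kappa=0$ in part (3) gives the following statement.

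\begin{coro}[The strong semi-classical limit]\label{semi}
Assume $d=2$ or $\gamma\le3$, and $f=0$. Let $0<\kappa_n\to0$, and let $(\rho_n,u_n)$ be any weak solutions with the same data \eqref{data}. There are a subsequence and a renormalized solution $(\rho,u)$ of the Navier-Stokes equation, with the same data and satisfying the energy equality, such that for every $T>0$
$$
\sup_{0\le t\le T}\big(\|\rho_n-\rho\|_{L^\gamma}+\|\sqrt{\rho_n}u_n-\sro u\|_{L^2}\big)+\|\T^s_n-\T^s\|_{L^2(Q_T)}\longrightarrow0 .
$$
\end{coro}

The exact identities also give two properties of arbitrary weak solutions, for every ratio $\kappa/\nu^2>0$.

\begin{coro}\label{conseq}
Assume $\kappa>0$, $f=0$, $\M=0$, and $d=2$ or $\gamma\leq 3$. Let $(\rho,u)$ be a weak solution with $\rho_\infty=\int_\Om\rho_0>0$, and let $u_\infty=\rho_\infty^{-1}\int_\Om\rho_0u_0$.
\begin{enumerate}
\item There are $c,C>0$, depending only on the parameters and the data, such that
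$\int_\Om(\rho|u-u_\infty|^2+|\nabla\sro|^2)\,dx\le Ce^{-ct}$ for all $t\geq0$.
\item Assume moreover $\gamma<3$ if $d=3$, and let $U=(u,w)$. If the quantity $\int_\Om\rho|U|^2\ln(1+|U|^2)\,dx$ is finite at $t=0$, then it is bounded on every interval $[0,T]$.
\end{enumerate}
\end{coro}

The restriction on $\gamma$ serves only to ensure that $\rho\in L^{2\gamma-1}(Q_T)$, which makes the work of the pressure integrable. For $d=3$ and $\gamma>3$, part (2) of the theorem holds for solutions with this integrability, but we do not prove it unconditionally. For $\kappa=0$ we do not prove the BD equality, nor that all weak solutions are renormalized.

\vskip0.3cm
Let us place these results among earlier ones. Weak solutions of the quantum system were built by J\"ungel \cite{Ju} with density-dependent test functions, by Vasseur and Yu \cite{VY1} with drag forces, and by Antonelli and Spirito \cite{AS1} when the viscosity dominates the capillarity. For $\kappa=0$ existence is due to Vasseur and Yu \cite{VY2} and to Li and Xin \cite{LX}. The works \cite{AS1,VY2,LX} rely on the logarithmic estimate of Mellet and Vasseur \cite{MV}, which Corollary \ref{conseq}(2) extends to all $\kappa>0$.

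The method of \cite{LV} has since been adapted to the whole space \cite{AHS}, to isothermal fluids \cite{CCH}, to nonlinear viscosities \cite{BVY}, to other capillarities \cite{AS2,JP}, and to a channel \cite{CCVW}. In this approach, weak solutions are shown to be renormalized only in the presence of drag forces. Once the drag is removed, one is left with an unspecified measure and with inequalities for the energy. It is observed in \cite{AHM} that even the usual energy inequality was not known for arbitrary finite energy weak solutions. Exponential decay was obtained in \cite{BGLV} with a drag term.

For degenerate viscosities, the criteria for energy equality that we know of \cite{Yu,NNT,CZZZ} assume a density bounded away from zero and extra integrability of the velocity. In another direction, global strong solutions with large data have recently been found for $\kappa=\nu^2$ \cite{HMZ,GHL}. They require regular data with positive density, and do not cover the limit $\kappa\to0$ at fixed viscosity. To our knowledge, Theorem \ref{main} is the first unconditional energy equality for these equations in several dimensions.

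\vskip0.3cm
The pressure in \eqref{sys} is a local function of the density. So the energy equality follows from \eqref{Rphi} by letting $\vfi$ tend to $|u|^2/2$ and integrating in space, and the cubic flux $\rho|u|^2u$ never has to be defined. Renormalization is used in a similar way in \cite{DW} for an anisotropic incompressible model. To handle the quantum term we renormalize the pair $(u,w)$, using the augmented formulation of \cite{BDZ,BGL}.

The real task is to prove \eqref{Rphi} across the vacuum. We replace $u$ by its density-weighted (Favre) average, a standard device in compressible turbulence \cite{Al}, and we estimate commutators in the spirit of DiPerna and Lions \cite{DL}. The new step is the control of these commutators by the energy and BD bounds alone. For $\kappa>0$, on a small ball either $\rho$ is comparable to a constant and the Poincar\'e inequality applies, or $\rho$ is controlled by $|\nabla\rho^{1/4}|^4$. In dimension three the second alternative yields just enough smallness. For $\kappa=0$, we apply the chain rule to a truncation of $u$, whose equation contains an unknown but small measure.

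\section{Preliminary results and main ideas}

Throughout, $T>0$ is arbitrary and $L^pL^q=L^p(0,T;L^q(\Om))$. We use the conventions $(\nabla U)_{\alpha j}=\partial_jU_\alpha$, $(\Dv G)_\alpha=\sum_j\partial_jG_{\alpha j}$ and $(\vfi'G)_j=\sum_\alpha\partial_\alpha\vfi\,G_{\alpha j}$. Thus \eqref{Rphi} reads $R_\vfi=-\vfi''(u):\Sigma\T^\top$. The space $C^2_b$ consists of the $C^2$ functions which are bounded together with their first two derivatives, and $\|\mu\|$ is the total variation of a measure. An equation holds \emph{with initial value} $a_0$ if it holds against test functions $\psi\in C_c^\infty([0,T)\times\Om)$, with the term $\int_\Om a_0\psi(0)$ included.

The a priori bounds are
\begin{equation}\label{ap1}
\begin{gathered}
\sro\in L^\infty H^1,\qquad \rho\in L^\infty L^\gamma,\qquad \sro u\in L^\infty L^2,\\
\T\in L^2(Q_T),\qquad \nabla\rho^{\gamma/2}\in L^2(Q_T),
\end{gathered}
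\end{equation}
and, if $\kappa>0$,
\begin{equation}\label{ap2}
\nabla^2\sro\in L^2(Q_T),\qquad\nabla\rho^{1/4}\in L^4(Q_T).
\end{equation}
They give $\sro w=2\nabla\sro\in L^\infty L^2$, $\Sigma\in L^2(Q_T)$ and $F\in L^1(Q_T)$. Both $F$ and $\HH$ vanish almost everywhere on the vacuum. The Gagliardo-Nirenberg inequality for $\rho^{\gamma/2}$ gives
\begin{equation}\label{GN}
\rho\in L^{2\gamma}(Q_T)\ \text{ if }d=2,\qquad \rho\in L^{5\gamma/3}(Q_T)\ \text{ if }d=3.
\end{equation}

\begin{defi}\label{defweak}
A pair $(\rho,u)$ with $\rho\geq0$ is a \emph{weak solution} if, for every $T$, it satisfies \eqref{ap1}, it satisfies \eqref{ap2} when $\kappa>0$, and \eqref{sys}--\eqref{tensors} hold with initial value $(\rho_0,\rho_0u_0)$.
\end{defi}

\begin{defi}\label{defren}
A weak solution is \emph{renormalized} if, for every $T$, there is $C_T$ with the following property. For each $\vfi\in C^2_b(\R^d)$, \eqref{renorm} holds in $\mathcal D'(Q_T)$ with a measure satisfying $\|R_\vfi\|\le C_T\|\vfi''\|_{L^\infty}$.
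\end{defi}

\begin{rem}
The tensors of \cite{LV} are $\T_\nu=\sqrt\nu\,\T$ and $\mathbb S_\kappa=\sqrt\kappa\,\HH/2$. Setting $\T$ and $\sro u$ to zero on the vacuum does not affect the equations, so every renormalized solution of \cite{LV} satisfies Definition \ref{defren}. That paper also asks for a renormalized form of the relation defining $\T$. On bounded time intervals this holds for every weak solution, by Lemma \ref{space} below with $\beta(r)=r$ and $\theta(y)=y_k\partial_i\vfi(y)$.
\end{rem}

We first record an elementary fact about the kinetic energy.

\begin{lemm}\label{lsc}
Suppose that $\rho_n\to\rho$ in $L^1(\Om)$, $\rho_nu_n\to m$ in $\mathcal D'(\Om)$, and $\sqrt{\rho_n}u_n$ is bounded in $L^2(\Om)$. Then $m=\rho u$ with $\|\sro u\|_{L^2}\le\liminf\|\sqrt{\rho_n}u_n\|_{L^2}$. If $\|\sqrt{\rho_n}u_n\|_{L^2}\to\|\sro u\|_{L^2}$, then $\sqrt{\rho_n}u_n\to\sro u$ in $L^2$.
\end{lemm}

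\begin{proof}
Any weak limit point $\Lambda$ of $\sqrt{\rho_n}u_n$ satisfies $\sro\Lambda=m$. So $\sro u=\Lambda\mathbf 1_{\{\rho>0\}}$, and $\int\sqrt{\rho_n}u_n\cdot\sro u\to\|\sro u\|^2_{L^2}$. Both claims follow.
\end{proof}

For a weak solution, \eqref{tensors} shows that $\rho u\in L^2W^{1,1}$. The equations then give $\rho\in W^{1,1}(0,T;L^1)$ and $\rho u\in C([0,T];H^{-3})$. We always use these continuous representatives. By Lemma \ref{lsc} and weak compactness, $(\rho(s),u(s))$ satisfies \eqref{data} for \emph{every} $s\ge0$. The restriction to $[s,\infty)$ of a weak (or renormalized) solution is a weak (or renormalized) solution with this initial value.

Fix a weak solution. We say that a field $U:Q_T\to\R^N$ has \emph{weighted gradient} $B$ if $\sro U\in L^\infty L^2$, $B\in L^2(Q_T)$, both $U$ and $B$ vanish on the vacuum, and
\begin{equation}\label{wg}
\nabla(\rho U)=\sro B+U\otimes\nabla\rho .
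\end{equation}
The velocity $u$ has weighted gradient $\T$. If $\kappa>0$, then $w$ has weighted gradient $\HH$, because
\begin{equation}\label{hess}
\nabla^2\rho=\sro\,\HH+4\nabla\sro\otimes\nabla\sro .
\end{equation}

We will use two cut-off functions with values in $[0,1]$. The first, $\zeta\in C_c^\infty(\R^N)$, equals $1$ on the unit ball. The second is $\chi_\delta(r)=\chi_1(r/\delta)$, where $\chi_1$ is smooth, vanishes for $r\le1$, and equals $1$ for $r\geq2$.

\begin{lemm}\label{space}
Let $U$ have weighted gradient $B$, and let $\beta\in C^1(0,\infty)$ and $\theta\in C^1(\R^N)$. Then
$$
\nabla\big(\beta(\rho)\theta(U)\big)=\beta'(\rho)\theta(U)\nabla\rho+\beta(\rho)\rho^{-1/2}\theta'(U)B,
$$
all terms being set to zero on the vacuum, provided that
$$
\big(|\beta(\rho)|+\rho|\beta'(\rho)|\big)\Big(|\theta(U)|(1+|w|)+\frac{|B|}{\sro}\Big(|\theta'(U)|+\frac{|\theta(U)|}{1+|U|}\Big)\Big)\in L^1(Q_T).
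$$
\end{lemm}

\begin{proof}
If $\beta$ and $\theta$ have compact support, the map $(r,p)\mapsto\beta(r)\theta(p/r)$ is $C^1$ with compact support. We compose it with $(\rho,\rho U)\in L^1W^{1,1}$ and use \eqref{wg}. In general, we replace $\beta$ by $\beta\chi_{1/k}(1-\chi_k)$ and $\theta$ by $\theta\,\zeta(\cdot/k)$, and let $k\to\infty$. The hypothesis provides a dominating function.
\end{proof}

Theorem \ref{main} rests on the corresponding chain rule in time.

\begin{prop}\label{chain}
Let $(\rho,u)$ be a weak solution, and let $U$ have weighted gradient $B$. Suppose that
\begin{equation}\label{eqU}
\partial_t(\rho U)+\Dv(\rho U\otimes u)=\Dv(\sro\,G)+g+\mu
\end{equation}
with initial value $\rho_0U_0\in L^1(\Om)$. Here $G\in L^2(Q_T)$, $g\in L^1(Q_T)$ vanishes on the vacuum, and $\mu$ is a finite measure on $[0,T)\times\Om$. Assume that
$$
\text{either}\quad{\rm(a)}\ \ U\in L^\infty(Q_T),\qquad\text{or}\quad{\rm(b)}\ \ \nabla\rho^{1/4}\in L^4(Q_T).
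$$
Then, for every $\vfi\in C^2_b(\R^N)$,
\begin{equation}\label{eqphi}
\begin{split}
\partial_t(\rho\vfi(U))+\Dv(\rho\vfi(U)u)={}&\Dv(\sro\,\vfi'(U)G)-\vfi''(U):GB^\top\\
&+\vfi'(U)\cdot g+\sigma
\end{split}
\end{equation}
with initial value $\rho_0\vfi(U_0)$, where $\sigma$ is a measure and $\|\sigma\|\le\|\vfi'\|_{L^\infty}\|\mu\|$.
\end{prop}

Case (b) with $\mu=0$ will treat $\kappa>0$. Case (a) with a small $\mu$ will treat $\kappa=0$.

\section{From weak solutions to exact renormalized equations}

Here we prove Proposition \ref{chain} and deduce part (1) of Theorem \ref{main}. Let $\eta\geq0$ be smooth, even, supported in the unit ball of $\R^d$, and of integral one. For $0<\eps<1/4$, let $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ and $\overline h=\eta_\eps*h$, the convolution being in space only. Where $\br>0$, and for fields with $\sro V,\sro W\in L^2(Q_T)$, we set
$$
\widetilde V=\frac{\overline{\rho V}}{\br},\qquad [V,W]=\overline{\rho V\otimes W}-\br\,\widetilde V\otimes\widetilde W .
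$$

\subsection{Preliminary lemmas}
We have
\begin{equation}\label{cov}
[V,W](x)=\int\eta_\eps(x-y)\rho(y)\big(V(y)-\widetilde V(x)\big)\otimes\big(W(y)-\widetilde W(x)\big)dy,
\end{equation}
and the term $\widetilde W(x)$ may be omitted. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\begin{gathered}
\br|\widetilde V|^2\le\overline{\rho|V|^2},\qquad |[V,W]|^2\le\overline{\rho|V|^2}\ \overline{\rho|W|^2},\\
|[V,W]|^2\le4\|V\|^2_{L^\infty}\,\br\ \overline{\rho|W|^2}.
\end{gathered}
\end{equation}
Using \eqref{wg} for the first identity below, and differentiating the kernel for the other two, we find
\begin{gather}
\br\,\nabla\widetilde U=\overline{\sro B}+[U,w],\label{grad1}\\
\br\,\nabla\widetilde U(x)=\int\rho(y)\big(U(y)-\widetilde U(x)\big)\otimes\nabla\eta_\eps(x-y)\,dy,\label{grad2}\\
\partial_j[U,u](x)=\int\partial_j\eta_\eps(x-y)\rho(y)\big(U(y)-\widetilde U(x)\big)\otimes\big(u(y)-\widetilde u(x)\big)dy.\label{grad3}
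\end{gather}
In \eqref{grad3}, the terms where the derivative falls on $\widetilde U$ or $\widetilde u$ vanish, since the remaining factor has weighted mean zero.

Fix $\delta>0$ and let $\eps\to0$. At almost every point where $\rho>0$, we have $\widetilde V\to V$ and $[V,W]\to0$. At almost every point of the vacuum, $\br<\delta$ for small $\eps$. Recall that $\overline h\to h$ in $L^1$ for $h\in L^1$. Hence \eqref{CS} and the generalized dominated convergence theorem give
\begin{equation}\label{small}
\begin{split}
&\mathbf 1_{\{\br\geq\delta\}}[u,w]\to0\ \text{ in }L^1(Q_T),\\
&\mathbf 1_{\{\br\geq\delta\}}\,\br^{\,-1/2}[U,u]\to0\ \text{ in }L^2(Q_T)\quad\text{if }U\in L^\infty(Q_T).
\end{split}
\end{equation}

Now fix $\vfi\in C^2_b(\R^N)$ and $\psi\in C^\infty_c([0,T)\times\Om)$, write $\chi=\chi_\delta$, and define
$$
\Psi_\eps=\psi\,\chi(\br)\,\vfi'(\widetilde U),\qquad Y_\eps=\sro\,\nabla\overline{\Psi_\eps}.
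$$
The next lemma is the key estimate.

\begin{lemm}\label{key}
Under either {\rm(a)} or {\rm(b)}, the family $Y_\eps$ is bounded in $L^2(Q_T)$, and
$$
\lim_{\eps\to0}\int_{Q_T}\Psi_\eps\cdot\Dv[U,u]=0 .
$$
\end{lemm}

\begin{proof}
Constants may depend on $\psi,\vfi,\delta$ and on the fields, but not on $\eps$. The function $\Psi_\eps$ is bounded and is $C^1$ in $x$. Since $\nabla\br=\br\,\widetilde w$ and $r\chi'(r)$ is bounded,
\begin{equation}\label{dpsi}
|\nabla\Psi_\eps|\le C\,\mathbf 1_{\{\br\ge\delta\}}\big(1+|\widetilde w|+|\nabla\widetilde U|\big).
\end{equation}

\emph{Case} (a). By \eqref{CS}, \eqref{grad1} and \eqref{dpsi},
$$
\br|\nabla\Psi_\eps|^2\le C\big(\br+\overline{\rho|w|^2}+\overline{|B|^2}\big).
$$
So $\br^{\,1/2}\nabla\Psi_\eps$ is bounded in $L^2(Q_T)$. Jensen's inequality and the symmetry of $\eta$ give
$$
\int_{Q_T}|Y_\eps|^2\le\int_{Q_T}\rho\,\overline{|\nabla\Psi_\eps|^2}=\int_{Q_T}\br|\nabla\Psi_\eps|^2\le C.
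$$
The second claim follows from an integration by parts and \eqref{small}.

\emph{Case} (b). Let $a(t)=\|\nabla\rho^{1/4}(t)\|_{L^4}^4$, so that $a\in L^1(0,T)$. Fix a time at which $a(t)$ is finite and \eqref{wg} holds for $U$ and for $u$. Then $\rho(t)$ is continuous. Let $D_x$ be the ball of center $x$ and radius $2\eps$, let $Ah(x)$ be the average of $h$ on $D_x$, and let $M(x)=\sup_{D_x}\rho$. Note that $\int_\Om Ah=\int_\Om h$. We call $x$ \emph{good} if $0<M(x)\le16\inf_{D_x}\rho$, and \emph{bad} otherwise.

Let $x$ be good. Dividing \eqref{wg} by $\rho$ shows that $U\in H^1(D_x)$ and $\nabla U=\rho^{-1/2}B$ there. For $|x'-x|\le\eps$, the vector $\widetilde U(x')$ is the mean of $U$ against a probability density on $D_x$ bounded by $C/|D_x|$. The Poincar\'e inequality therefore gives
\begin{equation}\label{poinc}
\frac1{|D_x|}\int_{D_x}\rho(y)|U(y)-\widetilde U(x')|^2dy\le C\eps^2A(|B|^2)(x).
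\end{equation}
The same holds for $u$ and $\T$. We have $\br(x')\geq\rho(x)/16$. Thus \eqref{grad2}, \eqref{poinc} and \eqref{CS} yield
$$
\rho(x)|\nabla\widetilde U(x')|^2\le CA(|B|^2)(x),\qquad \rho(x)|\widetilde w(x')|^2\le CA(\rho|w|^2)(x).
$$
From \eqref{dpsi}, \eqref{grad3} and \eqref{poinc}, we obtain at good points
\begin{equation}\label{good}
|Y_\eps|^2\le CA\big(\rho+\rho|w|^2+|B|^2\big),\qquad |\nabla[U,u]|\le C\eps A\big(|B|^2+|\T|^2\big).
\end{equation}

Let $x$ be bad. Then the supremum of $\rho^{1/4}$ on $D_x$ is at most twice its oscillation. By Morrey's inequality, and since $d\le3$,
\begin{equation}\label{morrey}
M(x)\le C\eps^4A\big(|\nabla\rho^{1/4}|^4\big)(x)\le C_0\,\eps\,a(t).
\end{equation}
As $\Psi_\eps$ is bounded, $|\nabla\overline{\Psi_\eps}|\le C/\eps$. Therefore
$$
|Y_\eps(x)|^2\le C\eps^{-2}M(x)\le C\eps^2A\big(|\nabla\rho^{1/4}|^4\big)(x).
$$
Together with \eqref{good}, this bounds $Y_\eps$ in $L^2(Q_T)$.

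It remains to estimate $\nabla[U,u]$ at the bad points where $\Psi_\eps\neq0$. There $\delta\le\br(x)\le M(x)$, so \eqref{morrey} forces $C_0\eps a(t)\geq\delta$. By \eqref{CS},
$$
A\rho(x)\,|\widetilde U(x)|^2\le C\delta^{-1}M(x)\,A(\rho|U|^2)(x),
$$
and likewise for $u$. Hence \eqref{grad3} and \eqref{morrey} give
$$
|\nabla[U,u](x)|\le\frac{CM(x)}{\eps\delta}A\big(\rho|U|^2+\rho|u|^2\big)(x)\le Ca(t)A\big(\rho|U|^2+\rho|u|^2\big)(x).
$$
Since $\sro U$ and $\sro u$ belong to $L^\infty L^2$, we conclude that
$$
\int_{Q_T}|\Psi_\eps|\,|\nabla[U,u]|\le C\eps\int_{Q_T}\big(|B|^2+|\T|^2\big)+C\int_{\{C_0\eps a\geq\delta\}}a(t)\,dt .
$$
Both terms tend to zero with $\eps$.
\end{proof}

\subsection{Equation on the filtered field}
We now prove Proposition \ref{chain}. Set $z=(\br,\overline{\rho U})$. Mollifying the continuity equation and \eqref{eqU} gives, where $\br>0$,
$$
\partial_tz+\Dv(z\otimes\widetilde u)=(0,\,h_\eps+\overline\mu),\qquad h_\eps=\Dv\big(\overline{\sro G}-[U,u]\big)+\overline g .
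$$
The function $\Theta(r,p)=\chi(r)\,r\,\vfi(p/r)$ is $C^1$ and vanishes for $r\le\delta$. It satisfies
$$
\partial_p\Theta=\chi(r)\vfi'(p/r),\qquad r\partial_r\Theta+p\cdot\partial_p\Theta-\Theta=r^2\chi'(r)\vfi(p/r).
$$
For fixed $x$, extend $z(\cdot,x)$ to $t<0$ by its initial value $z_0(x)$. It is then a function of bounded variation, whose derivative is $b\,dt+(0,\overline\mu)$ for some $b\in L^1(0,T)$. Mollify in time, apply the classical chain rule, and remove the time mollifier. This shows that $\partial_t\Theta(z)-\nabla\Theta(z)\cdot b$ is a measure of mass at most $\|\vfi'\|_{L^\infty}\|\overline\mu(\cdot,x)\|$. We test with $\psi$ and integrate in $x$. The result is that
\begin{equation}\label{filtered}
\begin{split}
\int_\Om\Theta(z_0)\psi(0)&+\int_{Q_T}\chi(\br)\vfi(\widetilde U)\big(\br\,\partial_t\psi+\overline{\rho u}\cdot\nabla\psi\big)\\
&+\int_{Q_T}\Psi_\eps\cdot h_\eps-\int_{Q_T}\psi\,\br\chi'(\br)\vfi(\widetilde U)\;\br\Dv\widetilde u
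\end{split}
\end{equation}
is at most $K=\|\vfi'\|_{L^\infty}\|\mu\|\|\psi\|_{L^\infty}$ in absolute value.

Let $\eps\to0$. The factors $\chi(\br)\vfi(\widetilde U)$, $\br\chi'(\br)\vfi(\widetilde U)$ and $\Psi_\eps$ are bounded and converge almost everywhere. In particular $\Psi_\eps\to\Psi=\psi\chi(\rho)\vfi'(U)$. The functions $\br$, $\overline{\rho u}$, $\overline g$ and $\Theta(z_0)$ converge in $L^1$. By \eqref{grad1} applied to $u$, we have $\br\Dv\widetilde u=\overline{\sro\tr\T}+\tr[u,w]$, and the last term is handled by \eqref{small}. The contribution of $[U,u]$ to $h_\eps$ tends to zero by Lemma \ref{key}.

The remaining term is
$$
\int_{Q_T}\Psi_\eps\cdot\Dv\overline{\sro G}=-\int_{Q_T}G:Y_\eps .
$$
Let $Y$ be a weak limit point of $Y_\eps$ in $L^2(Q_T)$. Like each $Y_\eps$, it vanishes on the vacuum. The functions $\overline{\Psi_\eps}$ are bounded and converge to $\Psi$ in $L^1$. Passing to the limit in $\nabla(\rho\overline{\Psi_\eps})=\sro Y_\eps+\overline{\Psi_\eps}\otimes\nabla\rho$, we get $\sro Y=\nabla(\rho\Psi)-\Psi\otimes\nabla\rho$. Lemma \ref{space}, with $\beta(r)=r\chi(r)$ and $\theta=\vfi'$, identifies the limit:
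$$
Y=\chi(\rho)\big(\sro\,\vfi'(U)\otimes\nabla\psi+\psi\vfi''(U)B\big)+\psi\rho\chi'(\rho)\,\vfi'(U)\otimes\sro w .
$$
Thus the limit of \eqref{filtered} is
\begin{align*}
&\int_\Om\chi(\rho_0)\rho_0\vfi(U_0)\psi(0)+\int_{Q_T}\chi(\rho)\rho\vfi(U)(\partial_t\psi+u\cdot\nabla\psi)\\
&\quad+\int_{Q_T}\chi(\rho)\Big(-\sro\,\vfi'(U)G\cdot\nabla\psi-\psi\,\vfi''(U):GB^\top+\psi\,\vfi'(U)\cdot g\Big)\\
&\quad-\int_{Q_T}\psi\,\rho\chi'(\rho)\Big(\vfi(U)\sro\tr\T+\vfi'(U)G\cdot\sro w\Big),
\end{align*}
and it is at most $K$ in absolute value.

Finally let $\delta\to0$. The function $\rho\chi_\delta'(\rho)$ is bounded and tends to zero everywhere, so the last line disappears. Moreover $\chi_\delta(\rho)\to\mathbf 1_{\{\rho>0\}}$, and all the other integrands vanish on the vacuum. We obtain \eqref{eqphi} with the stated bound on $\sigma$. \qed

\subsection{Identification of the measure $R_\vfi$}
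We prove part (1) of Theorem \ref{main}.

\emph{The case $\kappa>0$.} Let $(\rho,u)$ be a weak solution. We differentiate the continuity equation and use $\partial_i(\rho u_j)=\sro\,\T_{ji}+\rho u_jw_i$. This gives
$$
\partial_t(\rho w)+\Dv(\rho w\otimes u)=-\Dv(\sro\,\T^\top)
$$
with initial value $\nabla\rho_0=\rho_0w_0$. So \eqref{eqU} holds with $\mu=0$, $N=2d$, and
\begin{equation}\label{aug}
U=\begin{pmatrix}u\\ w\end{pmatrix},\quad B=\begin{pmatrix}\T\\ \HH\end{pmatrix},\quad G=\begin{pmatrix}\Sigma\\ -\T^\top\end{pmatrix},\quad g=\begin{pmatrix}F\\0\end{pmatrix}.
\end{equation}
By \eqref{ap2}, case (b) of Proposition \ref{chain} applies, and \eqref{eqphi} holds with $\sigma=0$. Taking $\vfi$ independent of $w$ gives \eqref{renorm} and \eqref{Rphi}. In particular, the solution is renormalized.

\emph{The case $\kappa=0$.} Let $(\rho,u)$ be renormalized, and let $\Pi_k(y)=y\,\zeta(y/k)$ for $y\in\R^d$. Then
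$$
|\Pi_k'|\le C,\qquad|\Pi_k''|\le C/k,\qquad|\Pi_k(y)-y|\le|y|^2/k .
$$
By Lemma \ref{space}, the bounded field $U_k=\Pi_k(u)$ has weighted gradient $\Pi_k'(u)\T$. By \eqref{renorm}, it satisfies \eqref{eqU} in $\mathcal D'(Q_T)$, with $G=\Pi_k'(u)\Sigma$, $g=\Pi'_k(u)F$, and a measure $R_{\Pi_k}$ of mass at most $C/k$.

For $\phi\in C^\infty(\Om)$, the function $t\mapsto\int_\Om\rho U_k\phi$ has bounded variation. Let $\langle p_k,\phi\rangle$ be its essential limit at $t=0$. Since $\|\rho U_k-\rho u\|_{L^\infty L^1}\le C/k$, the distribution $p_k-\rho_0u_0$ is a measure of mass at most $C/k$. The same is then true of $p_k-\rho_0\Pi_k(u_0)$. Hence \eqref{eqU} holds with initial value $\rho_0\Pi_k(u_0)$ and
$$
\mu=R_{\Pi_k}+\delta_{t=0}\otimes\big(p_k-\rho_0\Pi_k(u_0)\big),\qquad\|\mu\|\le C/k .
$$
We apply case (a) of Proposition \ref{chain} and let $k\to\infty$. The measure $\sigma$ tends to zero. All the other terms converge by dominated convergence, because $\Pi_k(u)\to u$ and $\Pi_k'(u)\to I$ pointwise. So \eqref{eqphi} holds with $\sigma=0$, initial value $\rho_0\vfi(u_0)$, and
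\begin{equation}\label{noaug}
U=u,\qquad B=\T,\qquad G=\Sigma,\qquad g=F .
\end{equation}
Comparison with \eqref{renorm} gives \eqref{Rphi}. \qed

\section{From renormalized solutions to the energy equality}

We turn to part (2) of Theorem \ref{main}. If $d=2$ or $\gamma\le3$, then \eqref{GN} implies
\begin{equation}\label{P}
\rho^{\gamma-1/2}\in L^2(Q_T).
\end{equation}
The restriction on $\gamma$ is used in this section only through \eqref{P}. Let $U,B,G$ be given by \eqref{aug} if $\kappa>0$, and by \eqref{noaug} if $\kappa=0$. Let $\widehat G\in L^2(Q_T)$ be obtained from $G$ by replacing $\Sigma$ with $\Sigma-\rho^{\gamma-1/2}I$.

\begin{lemm}\label{global}
Let $\vfi\in C^2(\R^N)$ have a bounded Hessian. Then, for every $t\ge0$,
\begin{equation}\label{glob}
\Big[\int_\Om\rho\vfi(U)\Big]_0^t=\int_0^t\!\!\int_\Om\Big(\sro\,\partial_u\vfi(U)\cdot f-\vfi''(U):\widehat GB^\top\Big).
\end{equation}
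\end{lemm}

\begin{proof}
Let $\vfi_k=\vfi\,\zeta(\cdot/k)$. We use \eqref{eqphi} for $\vfi_k$, with $\sigma=0$ and test functions depending only on time. The pressure contributes $-\int_\Om\partial_u\vfi_k(U)\cdot\nabla\rho^\gamma$. We integrate it by parts using Lemma \ref{space}, with $\beta(r)=r^\gamma$ and $\theta=\partial_u\vfi_k$. This is allowed because $\rho^\gamma(1+|w|)$ and $\rho^{\gamma-1/2}|B|$ are integrable. We obtain \eqref{glob} for $\vfi_k$ and almost every $t$. Uniformly in $k\geq1$,
$$
|\vfi_k(y)|\le C(1+|y|^2),\qquad|\vfi'_k(y)|\le C(1+|y|),\qquad|\vfi_k''(y)|\le C .
$$
Dominated convergence gives \eqref{glob} for $\vfi$ and almost every $t$.

Now fix any $s>0$. The same argument, for the solution restarted at $s$, gives the identity between $s$ and almost every $t>s$. We choose a $t$ for which both identities hold, and subtract. This proves \eqref{glob} at time $s$.
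\end{proof}

Next we treat the internal energy. Recall that $\rho\in W^{1,1}(0,T;L^1)$ and $\partial_t\rho=-\sro\tr\T-u\cdot\nabla\rho$. For $\beta\in C_c^1(0,\infty)$, Lemma \ref{space} with $\theta(u)=u$ gives
$$
\Big[\int_\Om\beta(\rho)\Big]_0^t=\int_0^t\!\!\int_\Om\big(\beta(\rho)-\rho\beta'(\rho)\big)\rho^{-1/2}\tr\T .
$$
We take $\beta(r)=r^\gamma\chi_{1/k}(r)(1-\chi_k(r))$ and let $k\to\infty$. By \eqref{P}, for every $t$,
\begin{equation}\label{id0}
\Big[\int_\Om\frac{\rho^\gamma}{\gamma-1}\Big]_0^t=-\int_0^t\!\!\int_\Om\rho^{\gamma-1/2}\tr\T .
\end{equation}
Lemma \ref{global} with $\vfi=|u|^2/2$ gives
\begin{equation}\label{id1}
\Big[\int_\Om\rho\frac{|u|^2}2\Big]_0^t=\int_0^t\!\!\int_\Om\big(\sro u\cdot f-\Sigma:\T+\rho^{\gamma-1/2}\tr\T\big).
\end{equation}
If $\kappa>0$, we may also take $\vfi=|w|^2/2$ and $\vfi=u\cdot w$. Since $\HH$ is symmetric,
\begin{gather}
\Big[\int_\Om\rho\frac{|w|^2}2\Big]_0^t=\int_0^t\!\!\int_\Om\T:\HH,\label{id2}\\
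\Big[\int_\Om\rho u\cdot w\Big]_0^t=\int_0^t\!\!\int_\Om\Big(\sro w\cdot f-\Sigma:\HH+|\T^s|^2-|\T^a|^2-\frac4\gamma|\nabla\rho^{\gamma/2}|^2\Big).\label{id3}
\end{gather}
In \eqref{id3} we used $\int_\Om\rho^{\gamma-1/2}\tr\HH=-\gamma\int_\Om\rho^\gamma|w|^2=-\frac4\gamma\int_\Om|\nabla\rho^{\gamma/2}|^2$. This is Lemma \ref{space} with $\beta(r)=r^\gamma$ and $\theta(w)=w$.

Adding \eqref{id0}, \eqref{id1} and $\kappa$ times \eqref{id2} gives \eqref{energy}. For $\kappa>0$, adding further $2\nu$ times \eqref{id3} and $4\nu^2$ times \eqref{id2} gives \eqref{bd}.

The same identities show that $\|\rho(t)\|_{L^\gamma}$, $\|\sro u(t)\|_{L^2}$ and $\sqrt\kappa\|\nabla\sro(t)\|_{L^2}$ are continuous in $t$. The functions $\rho$ and $\nabla\sro$ are weakly continuous in $L^\gamma$ and $L^2$ respectively. Uniform convexity and Lemma \ref{lsc} then give $Z\in C([0,\infty);X)$. \qed

\section{Strong stability and consequences}

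We now prove part (3) of Theorem \ref{main}, which together with parts (1) and (2) contains Corollary \ref{semi}. We argue on a fixed interval $[0,T]$, and a diagonal extraction completes the proof. The first step is the compactness argument of \cite{LV}, which we include for completeness.

\begin{lemm}\label{compact}
Under the assumptions of part {\rm(3)}, there are a subsequence and a renormalized solution $(\rho,u)$ with the limiting data such that
$$
\rho_n\to\rho\ \text{ in }C([0,T];L^1),\qquad\rho_nu_n\to\rho u\ \text{ in }C([0,T];H^{-3}).
$$
Moreover $\sqrt{\rho_n}u_n$ converges weakly-$*$ in $L^\infty L^2$, and $\T_n$ converges weakly in $L^2(Q_T)$, as does $\HH_n$ if $\kappa>0$. On $\{\rho>0\}$, the limits are $\sro u$, $\T$ and $\HH$.
\end{lemm}

\begin{proof}
By the appendix for $\kappa_n>0$, and by assumption for $\kappa_n=0$, the bounds \eqref{ap1} are uniform and $\sqrt{\kappa_n}\HH_n$ is bounded in $L^2(Q_T)$. So $\Sigma_n$ is bounded in $L^2(Q_T)$. If $\kappa>0$, the bounds \eqref{ap2} are uniform as well.

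The sequence $\rho_n$ is bounded in $L^\infty W^{1,1}$ and $\partial_t\rho_n$ is bounded in $L^2L^1$. So $\rho_n$ is compact in $C([0,T];L^1)$. The momentum $\rho_nu_n$ is bounded in $L^\infty L^1\cap L^2W^{1,1}$. It is equicontinuous in $H^{-3}$ by \eqref{sys}, since $\|f_n(t)\|_{L^2}$ is equi-integrable. So it is compact in $C([0,T];H^{-3})$ and in $L^1(Q_T)$. By Lemma \ref{lsc}, its limit has the form $\rho u$. After extraction, $\rho_n\to\rho$ almost everywhere, and $u_n\to u$ almost everywhere on $\{\rho>0\}$. With \eqref{GN}, this gives, for every bounded continuous $\theta$,
\begin{equation}\label{strongtr}
\sqrt{\rho_n}\,\theta(u_n)\to\sro\,\theta(u),\qquad\rho_n^{\gamma/2}\theta(u_n)\to\rho^{\gamma/2}\theta(u)\qquad\text{in }L^2(Q_T).
\end{equation}

We extract weak limits, and let $\T$ be the weak limit of $\T_n$ multiplied by $\mathbf 1_{\{\rho>0\}}$. By Lemma \ref{space},
$$
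\nabla(\rho_n\Pi_k(u_n))=\sqrt{\rho_n}\,\Pi_k'(u_n)\T_n+2\sqrt{\rho_n}\,\Pi_k(u_n)\otimes\nabla\sqrt{\rho_n}.
$$
Letting $n\to\infty$ with \eqref{strongtr}, and then $k\to\infty$, shows that $u$ has weighted gradient $\T$.

If $\kappa>0$, then $\sqrt{\rho_n}$ is bounded in $L^2H^2$, so it converges strongly in $L^2H^1$. Passing to the limit in \eqref{hess} identifies the weak limit of $\HH_n$ with $\HH$ on $\{\rho>0\}$. If $\kappa=0$, then $\kappa_n\HH_n+\sqrt{\kappa_n}\M_n\to0$ in $L^2(Q_T)$. In both cases the weak limit of $\Sigma_n$ equals $\Sigma$ on $\{\rho>0\}$.

By \eqref{Rphi}, $\|R_{\vfi,n}\|\le C\|\vfi''\|_{L^\infty}$ uniformly in $n$. Each other term of \eqref{renorm} is the product of a strongly convergent factor and a weakly convergent one, by \eqref{strongtr} and the convergence of $f_n$. So \eqref{renorm} holds in the limit. Taking $\vfi=\Pi_k$ and $k\to\infty$ gives the momentum equation. The continuity equation, the initial values and the a priori bounds pass to the limit directly.
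\end{proof}

\noindent\underline{Proof of the strong convergence.}
Let $t_n\to t$ in $[0,T]$. The weak limits in Lemma \ref{compact} can differ from $\sro u$ and $\T$ only on the vacuum, where $f$ and $\kappa\M$ vanish. Hence the right-hand side of \eqref{energy} for $(\rho_n,u_n)$ at time $t_n$ converges to the one for $(\rho,u)$ at time $t$. By part (2), both $(\rho_n,u_n)$ and the limit satisfy the energy \emph{equality}. Therefore
\begin{equation}\label{sum}
E_n(t_n)+2\nu_n\int_0^{t_n}\!\!\int_\Om|\T_n^s|^2\longrightarrow E(t)+2\nu\int_0^t\!\!\int_\Om|\T^s|^2 .
\end{equation}
The left-hand side is a sum of four nonnegative terms: the three parts of the energy and the dissipation. By Lemma \ref{lsc} and weak lower semicontinuity, the lower limit of each is at least the corresponding term on the right. So each of the four terms converges.

Lemma \ref{lsc} and uniform convexity now give $Z_n(t_n)\to Z(t)$ in $X$. Since $Z$ is continuous and the sequence $t_n$ is arbitrary, $Z_n\to Z$ in $C([0,T];X)$. Taking $t_n=T$ gives $\|\T^s_n\|_{L^2(Q_T)}\to\|\T^s\|_{L^2(Q_T)}$. We also have $\int_{Q_T}\T_n^s:\T^s\to\|\T^s\|^2_{L^2(Q_T)}$, because $\T^s$ vanishes on the vacuum. Thus $\T^s_n\to\T^s$ strongly.

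If $\kappa>0$, the convergence of $Z_n$ implies that of the BD entropy at times $0$ and $T$. The source terms in \eqref{bd} converge as before. So the total dissipation in \eqref{bd} converges, and the same argument gives the strong convergence of $\T^a_n$, $\HH_n$ and $\nabla\rho_n^{\gamma/2}$. \qed

\begin{rem}
A condition on the sources in the vacuum is necessary. For a constant vector $f\ne0$ and $\M=0$, the pair $\rho_n=1/n$, $u_n=\sqrt n\,tf$ is a solution. Here $\rho_n\to0$, while $\sqrt{\rho_n}u_n=tf$.
\end{rem}

\noindent\underline{Proof of Corollary \ref{conseq}.}
(1) Mass and momentum are conserved, and $\int_\Om\rho w=0$. So $E+\EB$ differs by a constant from
\begin{align*}
\mathcal F={}&\int_\Om\Big(\frac\rho2|u-u_\infty|^2+\frac\rho2|u-u_\infty+2\nu w|^2+4\kappa|\nabla\sro|^2\Big)\\
&+\frac2{\gamma-1}\int_\Om\big(\rho^\gamma-\rho_\infty^\gamma-\gamma\rho_\infty^{\gamma-1}(\rho-\rho_\infty)\big).
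\end{align*}
By \eqref{energy} and \eqref{bd}, $\mathcal F$ is absolutely continuous and $\mathcal F'=-\mathcal D$, where
$$
\mathcal D=2\nu\int_\Om\Big(|\T|^2+\kappa|\HH|^2+\frac4\gamma|\nabla\rho^{\gamma/2}|^2\Big).
$$
By \eqref{jungel} and Morrey's inequality, there is $\mathcal D_0>0$ such that $\rho_\infty/2\le\rho(t)\le2\rho_\infty$ whenever $\mathcal D(t)\le\mathcal D_0$. At such a time $\nabla u=\rho^{-1/2}\T$ on $\Om$. Moreover $u_\infty$ minimizes $v\mapsto\int_\Om\rho|u-v|^2$ over constant vectors. The Poincar\'e inequality for $u$ and $\rho$ then gives $\mathcal F(t)\le C\mathcal D(t)$. At the other times, $\mathcal F(t)\le\mathcal F(0)\le\mathcal F(0)\mathcal D(t)/\mathcal D_0$. So $\mathcal F'\le-c\mathcal F$ almost everywhere, which proves the claim.

(2) Let $q(U)=1+\frac12|u|^2+\frac12|u+2\nu w|^2+\kappa|w|^2$, which is comparable to $1+|U|^2$. With the notation \eqref{aug}, a direct computation gives
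$$
q'':GB^\top=2\nu\big(|\T|^2+\kappa|\HH|^2\big)\geq c|B|^2 .
$$
For $s\geq1$, define $h_k$ by $h_k(1)=0$ and $h_k'(s)=\ln\frac{(1+k)s}{k+s}$. Then $h'_k$ is bounded and nonnegative, it increases to $\ln s$ as $k\to\infty$, and $0\le sh_k''\le1$. The function $\vfi=h_k(q)$ has the bounded Hessian $h_k'(q)q''+h_k''(q)q'\otimes q'$, whose second term is bounded uniformly in $k$. Consequently
\begin{align*}
-\vfi''(U):\widehat GB^\top&\le h_k'(q)\big(-c|B|^2+C\rho^{\gamma-1/2}|B|\big)+C|\widehat G||B|\\
&\le C\rho^{2\gamma-1}\ln q+C|\widehat G||B| .
\end{align*}
The inequality $b\ln q\le q+b\ln(1+b)$, with $b=\rho^{2\gamma-2}$, gives
$$
\rho^{2\gamma-1}\ln q\le\rho q+\rho^{2\gamma-1}\ln(1+\rho^{2\gamma-2}).
$$
This is integrable on $Q_T$ by \eqref{GN}, since $d=2$ or $\gamma<3$. Lemma \ref{global} now bounds $\int_\Om\rho h_k(q)$ on $[0,T]$, uniformly in $k$. We conclude by monotone convergence. \qed

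\appendix
\section{A priori estimates}

We check that, for $\kappa>0$ and $d=2$ or $\gamma\le3$, the norms of \emph{any} weak solution are controlled by its data.

We first verify J\"ungel's inequality \cite{Ju} in the class \eqref{ap2}. We have $\rho|w|^4=256|\nabla\rho^{1/4}|^4\in L^1(Q_T)$. So Lemma \ref{space} applies with $\beta(r)=r$ and $\theta(w)=|w|^2w$. For almost every $t$, it gives
$$
\int_\Om\rho|w|^4=-\int_\Om\sro\big(|w|^2\tr\HH+2\,\HH w\cdot w\big)\le(2+\sqrt d)\Big(\int_\Om\rho|w|^4\Big)^{1/2}\|\HH\|_{L^2}.
$$
Since $\nabla^2\sro=\frac12\HH+\frac14\sro\,w\otimes w$, we obtain
\begin{equation}\label{jungel}
\int_\Om\big(|\nabla\rho^{1/4}|^4+|\nabla^2\sro|^2\big)\le C\int_\Om|\HH|^2 .
\end{equation}

Next let $\mathcal E=E+\EB$. It controls $\|\sro u\|_{L^2}^2$, $\nu^2\|\nabla\sro\|^2_{L^2}$ and $\int_\Om\rho^\gamma$. We add \eqref{energy} and \eqref{bd}, and absorb the terms containing $\M$ by Young's inequality:
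$$
\mathcal E'+\nu\int_\Om\Big(|\T|^2+\kappa|\HH|^2+\frac4\gamma|\nabla\rho^{\gamma/2}|^2\Big)\le C\|f\|_{L^2}\sqrt{\mathcal E}+\Big(\frac\kappa\nu+\nu\Big)\|\M\|_{L^2}^2 .
$$
Gronwall's lemma bounds the norms in \eqref{ap1}, and $\sqrt\kappa\|\HH\|_{L^2(Q_T)}$, in terms of the norms in \eqref{data}. The bounds are uniform when $\kappa$ is bounded above and $\nu$ stays in a compact subset of $(0,\infty)$. By \eqref{jungel}, the norms in \eqref{ap2} are also uniformly bounded when, in addition, $\kappa$ stays away from zero.

\end{document}
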